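\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Disk}{\mathbb D}
\renewcommand{\Pr}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\epsilon}
\newcommand{\cL}{\mathcal L}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\eK}{\mathsf K}
\newcommand{\eE}{\mathsf E}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[The conformal radius for radial SLE]{The law of the conformal radius for the radial Schramm-Loewner evolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $\kappa<8$ we compute the law of the conformal radius, seen from an arbitrary point, of the complement of a radial SLE$_\kappa$ curve. For small $\eps$, the probability that this radius is at most $\eps$ is a convergent series in explicit powers of $\eps$, whose first term is given by the Green's function of Alberts, Kozdron and Lawler. We deduce the optimal error term in their theorem, uniformly over the disk. Its exponent is $\min\{6/\kappa,2+\kappa/2\}$, with a logarithmic factor at $\kappa=2$, except that it jumps to $4$ at $\kappa=4$.
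\end{abstract}

\subjclass[2020]{60J67, 82B31}

\maketitle

\section{Introduction}

Schramm~\cite{Sch} introduced the Schramm-Loewner evolution SLE$_\kappa$ to describe scaling limits of curves in critical planar lattice models. For $\kappa<8$ it is a random curve of Hausdorff dimension $d=1+\kappa/8$ \cite{Bef,RS}. Much of what is known about its fine structure rests on estimates for the probability that it comes close to a given point.

We consider this probability for a radial SLE$_\kappa$ curve $\gamma$ from $1$ to $0$ in the unit disk $\Disk$, with $0<\kappa<8$. For $z\in\Disk\setminus\{0\}$, let $\Upsilon_\infty(z)$ be half the conformal radius about $z$ of the component of $\Disk\setminus\gamma$ containing $z$. The main theorem of Alberts, Kozdron and Lawler~\cite[Theorem 4.3]{AKL} states that the limit
\begin{equation}\label{GF}
\lim_{\eps\downarrow0}\eps^{d-2}\,\Pr\{\Upsilon_\infty(z)\le\eps\}=c^*G(z),
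\qquad c^*=2\Big[\int_0^\pi\sin^{8/\kappa}x\,dx\Big]^{-1},
\end{equation}
exists, and expresses the Green's function $G$ as an expectation for a conditioned curve. It gives no error term. Since then, Euclidean and multi-point Green's functions have been constructed for chordal SLE, with power-law errors \cite{LR,RZ}, and multi-point upper bounds have been proved for radial SLE \cite{MZ}. To our knowledge, neither the law of $\Upsilon_\infty(z)$ nor the true rate of convergence in \eqref{GF} has appeared in the literature.

We find both. We give a formula for all moments of $\Upsilon_\infty(z)$, jointly with the winding of $\gamma$ about $z$. Inverting it yields a convergent expansion of $\Pr\{\Upsilon_\infty(z)\le\eps\}$, of which \eqref{GF} is the first term. The second term is the optimal error. Both the expansion and the error bound are uniform as $z$ approaches the target or the boundary. As in \cite{AKL}, the results concern conformal radius and not Euclidean distance.

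Several of our tools come from conformal field theory. Our PDE is a non-stationary Heun equation. Its integral symmetries were studied by Nagoya and Yamada~\cite{NY} and by Langmann and Takemura~\cite{LT}; for its elliptic form and series solutions see \cite{AL,FLNO}. Finding a structure constant from a shift equation is an idea of Teschner~\cite{Tes}, and double Gamma formulas for the structure constants of loop models are proposed in \cite{ACJ}. Integration along a line parallel to the real axis follows Ribault and Santachiara~\cite{RiSa}. Jin, Sun and Wu~\cite{JSW} recently derived integrals of a similar shape for conformal loop ensembles in the disk, assuming a formal spectral resolution. Our proofs use no assumptions from field theory.

Section~\ref{SecResults} recalls the chordal case and states the results. In Section~\ref{SecPDE} we derive the PDE and solve it in closed form for $\kappa=4$. In Section~\ref{SecFE} we prove a functional equation relating different moments and use it to find their limit as $z\to0$. The moment formula is proved in Section~\ref{SecFormula}, and the expansion and error term in Section~\ref{SecRate}.

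\section{The conformal radius for SLE}\label{SecResults}

Throughout, $0<\kappa<8$ and
\[ a=2/\kappa>1/4,\qquad b=1-2a,\qquad a(2-d)=a-1/4. \]
Unless we indicate otherwise, constants depend only on $\kappa$. A sign $\pm$ in the argument of a Gamma function denotes the product over both signs, and different signs $\pm$ are independent. For integers $j\ge1$ and $n\ge0$ put
\[ x_{j,n}=\frac{(2aj+2n)^2-b^2}{4a}=\frac{(4j+2n\kappa)^2-(\kappa-4)^2}{8\kappa}. \]
Then $x_{1,0}=2-d$, $x_{1,1}-x_{1,0}=2+\kappa/2$ and $x_{2,0}-x_{1,0}=6/\kappa$.

\subsection{Chordal SLE}

For chordal SLE, the conformal radius about a point decreases by the factor $e^{-2a\tau}$, where $\tau$ is the exit time from $(0,\pi)$ of the diffusion $dX_t=b\cot X_t\,dt+dB_t$; see \cite[Section 5]{AKL}. The moments therefore solve a hypergeometric equation, and the distribution function has an eigenfunction expansion with exponents $x_{1,n}$. In the radial case the diffusion is two-dimensional, and further exponents appear. The first of them, $x_{2,0}$, is the four-arm exponent.

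\subsection{Radial SLE}

Let $\Upsilon_0(z)=(1-|z|^2)/2$ and $R=\Upsilon_\infty(z)/\Upsilon_0(z)$. Choose $\theta\in\R$ and $s>0$ with
\[ e^{i\theta-s}=-z\,\frac{1-\bar z}{1-z},\qquad\text{and put}\qquad W=\cosh s-\cos\theta. \]
In particular $|z|=e^{-s}$. We will use the up-to-constants estimate \cite[Proposition 5.3]{AKL}, which in these coordinates reads
\begin{equation}\label{upto}
\Pr\{R\le\eps\}\asymp W^{2a-1/2}\,\eps^{2-d},\qquad 0<s\le2,\quad 0<\eps\le1/2.
\end{equation}
(The function $\Lambda(z)$ of \cite{AKL} equals $\sqrt{W/2}$.)

The moment of order $\lambda$ is most easily written in terms of $\xi$, where
\[ \xi^2=b^2-4a\lambda. \]
Let $m=\cosh^{-2}(s/2)$. Let $\eK,\eE$ be the complete elliptic integrals and $q$ the nome for the modulus $\sqrt m$. Put $h=2\eK/\pi$ and
\[ y=\frac1h\int_0^\theta\frac{dt}{\sqrt{1-m\cos^2(t/2)}},\qquad
\vartheta_\pm(y)=\sum_{n\in\Z}(\pm1)^nq^{n^2}e^{iny}, \]
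\begin{equation}\label{Pi}
\Pi=\big(mh^2/4\big)^\lambda\,\big(h(1-m)^{1/4}\big)^{b(2-d)}\,\vartheta_-(y)^{a-1/2}\,\vartheta_+(y)^{1/2-2a}.
\end{equation}
A \emph{step} is a pair of integers $(k,l)$ such that $l\ne0$ and $k$ is a positive odd multiple of $|l|$. For $\mu\notin\R$ define
\begin{equation}\label{F}
F_\mu=(4q)^{\mu^2/a}e^{i\mu y}\sum_{p\ge0}\ \sum_{(k_1,l_1),\dots,(k_p,l_p)}\ \prod_{j=1}^p\frac{V_{l_j}\,q^{k_j}e^{il_jy}}{L_j(L_j+2\mu)-aK_j}.
\end{equation}
Here the inner sum is over sequences of $p$ steps, $K_j=k_1+\dots+k_j$, $L_j=l_1+\dots+l_j$, and
\[ V_l=|l|\,\big[a^2-\tfrac14+(-1)^l(\xi^2-\tfrac14)\big]. \]

Let $\Gamma_2$ be Barnes' double Gamma function with periods $1$ and $2a$, normalized as in \cite{Rui}. It has no zeros. Its poles, counted with multiplicity, are the points $-2aj-l$ with $j,l\ge0$. It satisfies
\begin{gather}
\Gamma_2(x)=\Gamma_2(x+2a)\,\Gamma(x)/\sqrt{2\pi},\label{shift}\\
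\log\Gamma_2(\tfrac12+a+x)=-\frac{x^2}{4a}\big(\log x-\tfrac32\big)+O(\log|x|),\label{stirling}
\end{gather}
the latter as $x\to\infty$ with $|\arg x|\le3\pi/4$. Define
\begin{equation}\label{C}
\cC_\xi(\mu)=\frac{\Gamma_2(1)\,\Gamma_2(2a)^2\,\Gamma_2(3a)^2\,\Gamma_2(2a\pm\xi)\,\Gamma_2(1+a\pm2\mu)}
{\Gamma_2(4a-1)\,\Gamma_2(\frac12+a\pm\frac\xi2\pm\mu)\,\Gamma_2(\frac12+2a\pm\frac\xi2\pm\mu)}.
\end{equation}
Finally, $N$ denotes the integer, defined in Section~\ref{SecPDE}, that records the winding of $\gamma$ about $z$.

\begin{theorem}\label{ThmLaw}
If $z\in\Disk\setminus\{0\}$ and $\Re\lambda>d-2$, then
\begin{align}
\E[R^\lambda]&=\frac{\Pi}{2i}\Big(\int_{\R-i}-\int_{\R+i}\Big)\cot(\pi\mu)\,\cC_\xi(\mu)\,F_\mu\,d\mu,\label{law}\\
\E[R^\lambda;N=n]&=\Pi\int_{\R+i}e^{-2\pi in\mu}\,\cC_\xi(\mu)\,F_\mu\,d\mu,\qquad n\in\Z.\label{lawN}
\end{align}
The series and integrals converge absolutely, and the right sides are meromorphic in $\lambda\in\mathbb C$. Moreover, $\E[(R/|z|)^\lambda]\to\cC_\xi(0)$ as $z\to0$.
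\end{theorem}

Let $\mathcal M(\lambda)$ be the meromorphic continuation of $\E[(R/|z|)^\lambda]$, and let $\mathcal E$ be the set of the numbers $x_{j,n}$.

\begin{theorem}\label{ThmSeries}
There is $\eps_0>0$ such that for all $z\in\Disk\setminus\{0\}$ and $0<\eps\le\eps_0$,
\[ \Pr\{R\le\eps|z|\}=\sum_{x\in\mathcal E}\eps^xQ_x(z,\log\eps),\qquad
\eps^xQ_x=-\operatorname*{Res}_{\lambda=-x}\frac{\mathcal M(\lambda)\,\eps^{-\lambda}}{\lambda}. \]
Each $Q_x$ is a polynomial in $\log\eps$ whose degree is less than the number of pairs $(j,n)$ with $x_{j,n}=x$. Its coefficients are bounded and real analytic in $z$. The series converges in the sense that the sums over $x<X_k$ converge uniformly in $z$ and $\eps$, for a sequence $X_k\to\infty$ depending only on $\kappa$. For each fixed $X>0$, the sum over $x\le X$ differs from the probability by $o(\eps^X)$, uniformly in $z$.
\end{theorem}

\begin{theorem}\label{ThmRate}
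Let $r_z=|z|(1-|z|^2)/2$ and
\[ \omega(\eps)=\begin{cases}\eps^{2+\kappa/2},&\kappa<2\text{ or }\kappa=4,\\
\eps^3\log(e/\eps),&\kappa=2,\\ \eps^{6/\kappa},&2<\kappa<8,\ \kappa\ne4.\end{cases} \]
Uniformly in $z\in\Disk\setminus\{0\}$ and $0<\eps\le r_z/2$,
\[ \Pr\{\Upsilon_\infty(z)\le\eps\}=c^*G(z)\,\eps^{2-d}\,\big[1+O(\omega(\eps/r_z))\big]. \]
This is optimal for every $\kappa$. As $\eps\downarrow0$, the relative error divided by $\omega(\eps/r_z)$ converges to a real analytic function of $z$ that is nonzero near the origin, and hence almost everywhere.
\end{theorem}

\section{The PDE for the conformal radius}\label{SecPDE}

We look at the curve from $z$. The M\"obius automorphism of $\Disk$ that fixes $1$ and sends $z$ to $0$ sends $0$ to $e^{i\theta-s}$. Stop $\gamma$ if it disconnects $z$ from $0$, since the conformal radius about $z$ does not change afterwards. By \cite[Theorem 3]{SW}, the image of the stopped curve is a time change of radial SLE$_\kappa(\kappa-6)$ with interior force point $e^{i\theta-s}$.

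Parametrize the image so that its Loewner maps have derivative $e^{at}$ at $0$. Let $e^{i\Theta_t-S_t}$ be the image of the force point divided by the driving point. Then $Z_t=(\Theta_t,S_t)$ starts at $(\theta,s)$ and satisfies
\[ d\Theta_t=b\,v\,dt+\sqrt2\,dB_t,\qquad dS_t=-a\,u\,dt,\qquad
u=\frac{\sinh s}{W},\quad v=\frac{\sin\theta}{W}, \]
where the coefficients are evaluated at $Z_t$. The generator is
\[ \cL=\partial_\theta^2+bv\,\partial_\theta-au\,\partial_s. \]
Note that $S_t=-\log|g(z)|$, where $g$ is the Loewner map of $\gamma$ at the corresponding time. So $S_t$ tends to $0$ at the end of the stopped curve. If $T$ is the time at which $S$ reaches $0$, we therefore have
\[ R=e^{-aT}. \]
Let $T_1$ be the time at which $S$ reaches $1$. From $a\,dt=-(W/\sinh S)\,dS$ we get the deterministic bounds
\begin{equation}\label{det}
e^{-aT}\le m\le4e^{-s},\qquad |aT_1-s|\le C\quad\text{if }s\ge1.
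\end{equation}

Fix $\sigma$ with $0<\sigma<\min\{\frac12,2a-\frac12\}$; then also $\sigma<a$. Using $u^2+v^2+1=2\cosh s/W$ we find
\[ \cL W^\sigma=\sigma W^\sigma\Big[(a-\sigma)u^2-(4a-1-2\sigma)\Big(\frac{\cosh s}{W}-\frac12\Big)-\frac12\Big]. \]
Also $\cL(\cosh s-1)^\sigma\le-a\sigma u^2W^\sigma$. Hence $U=W^\sigma+(\cosh s-1)^\sigma$ satisfies
\begin{equation}\label{lyap}
W^\sigma\le U\le2W^\sigma,\qquad \cL U\le-c_0W^{\sigma-1}
\end{equation}
for some $c_0>0$.

\begin{lemma}\label{LemMom}
For each $p<a-\frac14$ there is $\eta>0$ such that
\[ \E\exp\Big\{pT+\eta\int_0^T|v|\,dt+\eta\sup_{t<T}|\Theta_t-\theta|\Big\} \]
is bounded when $s$ is bounded. Almost surely $\Theta_t$ tends to a limit $\Theta_T\in2\pi\Z$ as $t\uparrow T$.
\end{lemma}

\begin{proof}
Since $T_1\le s/a+C$ and $v$ is bounded before $T_1$, we may assume $s\le1$. By \eqref{upto}, $\E e^{pT}$ is bounded for each $p<a-\frac14$. It follows that $\sup_{t\le T}|B_t|$ has exponential tails. Since $|v|\le CW^{\sigma-1}$, \eqref{lyap} bounds $\E\int_0^T|v|\,dt$ uniformly in the starting point. By Khas'minskii's lemma this integral has exponential tails as well, and H\"older's inequality gives the first claim. In particular $\Theta_t$ converges. If the limit were not in $2\pi\Z$, then $\partial_t\log S_t$ would stay bounded, and $S$ could not reach $0$.
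\end{proof}

We define $N=\Theta_T/2\pi$. The process thus ends at a \emph{corner}, by which we mean a point where $W=0$. The next lemma controls it near a corner.

\begin{lemma}\label{LemCorner}
Let $M\ge1$, $w=c_0/(3M)$ and $\tau=T\wedge\inf\{t:W(Z_t)\ge w\}$. If $W(\theta,s)\le w$, then
\[ \E[e^{M\tau}-1]+\E[e^{M\tau};\tau<T]\le2\,(W/w)^\sigma. \]
\end{lemma}

\begin{proof}
By \eqref{lyap}, $e^{Mt}(U(Z_t)+w^\sigma)$ is a supermartingale up to time $\tau$. On $\{\tau<T\}$ we have $U(Z_\tau)\ge w^\sigma$.
\end{proof}

We embed the moments in a larger family. Fix $X$ with $\max\{a,|b|\}<X<2a$. For $|\Re\xi|<X$, small $\delta\in i\R$ and small $|\Im\mu|$, put
\begin{equation}\label{Phi}
\Phi^\mu_{\xi,\delta}(\theta,s)=\E\exp\Big\{-\Lambda T-\frac{i\xi\delta}2\int_0^Tv\,dt+i\mu\Theta_T\Big\},
\quad \Lambda=\frac{b^2-\xi^2-\delta^2}4.
\end{equation}
By Lemma~\ref{LemMom} this is finite and holomorphic in $\xi$ and $\mu$. For $\delta=0$ it equals $\E[R^\lambda e^{2\pi i\mu N}]$. Call $f$ \emph{$\mu$-periodic} if $f(\theta+2\pi)=e^{2\pi i\mu}f(\theta)$. By the Markov property and the Feynman--Kac formula, $\Phi^\mu_{\xi,\delta}$ is a smooth $\mu$-periodic solution of
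\begin{equation}\label{PDE}
\cL f=\big(\Lambda+\tfrac i2\xi\delta\,v\big)f.
\end{equation}
This equation is parabolic, with $s$ as time.

The boundary condition at $s=0$ will enter in the following form. Suppose that $f^r$ is the $\mu$-periodic solution of \eqref{PDE} on $s\ge r$ with continuous data $\phi_r$ at $s=r$, and that $\phi_r\to\phi_0$ locally uniformly as $r\downarrow0$. Then
\begin{equation}\label{approx}
f^r\to\phi_0(0)\,\Phi^\mu_{\xi,\delta}.
\end{equation}
Indeed $\phi_0(\Theta_T)=\phi_0(0)e^{i\mu\Theta_T}$, so the Feynman--Kac formula and Lemma~\ref{LemMom} give locally bounded pointwise convergence. By interior estimates all derivatives converge too.

When $\kappa=4$ the law can be found directly. The function
\[ \chi=\arcsin\frac{\cos(\theta/2)}{\cosh(s/2)} \]
satisfies $\cL\chi=0$ and $\chi_\theta^2=(1-\cos\theta)/(4W)$. So $\chi(Z_t)$ is a martingale that first reaches $\pm\pi/2$ at time $T$, and $d\langle\chi\rangle_t=\frac12dt+d\log\cosh^2(S_t/2)$. Hence $\log(m/R)=\langle\chi\rangle_T$ is the exit time of a Brownian motion from $(-\pi/2,\pi/2)$, and
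\begin{equation}\label{four}
\E[R^\lambda]=m^\lambda\,\frac{\cos(\xi\chi)}{\cos(\pi\xi/2)},\qquad\kappa=4.
\end{equation}

\section{A functional equation}\label{SecFE}

In this section $\delta$ and $\mu$ are small and purely imaginary. For $\Re x>0$ define an operator on smooth $\mu$-periodic functions by
\[ I_xf(\theta)=\frac1{2\pi}\int_0^{2\pi}\big(2\sin\tfrac t2\big)^{x-1}e^{i\delta(t-\pi)/2}f(\theta+t)\,dt. \]
By Cauchy's beta integral, $I_x$ multiplies $e^{i\nu\theta}$, $\nu\in\mu+\Z$, by
\begin{equation}\label{mult}
e_x(\nu)=\frac{e^{i\pi\nu}\,\Gamma(x)}{\Gamma\big(\frac{1+x}2\pm(\nu+\frac\delta2)\big)}.
\end{equation}
This continues $I_x$ meromorphically in $x$. Outside a discrete set of $x$, the multipliers and their reciprocals grow at most polynomially, so $I_x$ is invertible. Put
\[ \cK_\xi=I_{2a-\xi}\,(2W)^{\xi-a}\,I_\xi^{-1}, \]
acting in the variable $\theta$ for each fixed $s$.

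\begin{proposition}\label{PropFE}
If $2a-X<\Re\xi<X$ and $I_\xi$ is invertible, then $\Phi^\mu_{\xi,\delta}=\cK_\xi\Phi^\mu_{2a-\xi,\delta}$.
\end{proposition}

\begin{proof}
We first show that $\cK_\xi$ takes solutions of \eqref{PDE} with parameter $2a-\xi$ to solutions with parameter $\xi$. For a quadruple $A=(\alpha,\alpha',\beta,\beta')$ with $\alpha+\alpha'=\beta+\beta'=:b_A$, put $\Lambda_A=(\alpha\alpha'+\beta\beta')/2$ and consider the equation
\[ f_{\theta\theta}+b_Avf_\theta-auf_s=\big[\Lambda_A-\tfrac i2(\alpha\alpha'-\beta\beta')v\big]f, \]
which we call $P_A$. Equation \eqref{PDE} is $P_{A(\xi)}$, where
\[ A(\xi)=\tfrac12\,(b+\xi+\delta,\ b-\xi-\delta,\ b+\xi-\delta,\ b-\xi+\delta). \]
Multiplying by $W$ and writing $f=\sum_{\nu\in\mu+\Z}f_\nu(s)e^{i\nu\theta}$ turns $P_A$ into
\begin{multline}\label{fourier}
a\sinh s\,f_\nu'=-\cosh s\,(\nu^2+\Lambda_A)f_\nu+\tfrac12(\nu-1+\alpha)(\nu-1+\alpha')f_{\nu-1}\\
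+\tfrac12(\nu+1-\beta)(\nu+1-\beta')f_{\nu+1}.
\end{multline}
There are two symmetries. The first is read off from \eqref{fourier}. The second follows by substitution, using $u^2+v^2+1=2\cosh s/W$.
\begin{enumerate}
\item[(i)] Let $A^\flat=(1-\beta,\alpha',1-\alpha,\beta')$, and suppose $(\nu+1-\beta)\,e(\nu+1)=(\nu+\alpha)\,e(\nu)$. Then $f_\nu\mapsto(\sinh s)^{(\Lambda_{A^\flat}-\Lambda_A)/a}e(\nu)f_\nu$ takes solutions of $P_{A^\flat}$ to solutions of $P_A$.
\item[(ii)] Let $p=1-a-b_A$, and let $A+p$ be obtained by adding $p$ to each entry. Then $\Lambda_{A+p}=\Lambda_A+p(1-a)$, and multiplication by $W^p(\sinh s)^{p(1-2a)/a}$ takes solutions of $P_{A+p}$ to solutions of $P_A$.
\end{enumerate}
For $A=A(\xi)$ we may take $e=e_{2a-\xi}$ in (i). For $A=A(\xi)^\flat$ we have $p=\xi-a$ in (ii), and $A(\xi)^\flat+p=A(2a-\xi)^\flat$. Up to powers of $\sinh s$, the three factors of $\cK_\xi$ therefore carry solutions along the chain
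\[ A(2a-\xi)\longrightarrow A(2a-\xi)^\flat\longrightarrow A(\xi)^\flat\longrightarrow A(\xi). \]
Since $\Lambda_{A(2a-\xi)}-\Lambda_{A(\xi)}=ap$, the total power of $\sinh s$ is $[ap-p(1-a)+p(1-2a)]/a=0$.

Now we match the boundary conditions. Choose a smooth $\mu$-periodic $\phi$ that vanishes near $2\pi\Z$ and has $I_\xi\phi(0)=1$. Let $f^r$ be the solution with parameter $2a-\xi$ and data $I_\xi\phi$ at $s=r$. Then $\cK_\xi f^r$ is the solution with parameter $\xi$ and data $I_{2a-\xi}[(2W(\cdot,r))^{\xi-a}\phi]$. Because $2W(t,0)=(2\sin\frac t2)^2$, these data converge to a function whose value at $0$ is $I_\xi\phi(0)=1$. Apply \eqref{approx} to both families.
\end{proof}

\begin{proposition}\label{PropLimit}
If $|\Re\xi|<X$, then as $s\to\infty$,
\[ e^{(\lambda+\mu^2/a)s}\,\Phi^\mu_{\xi,0}(\theta,s)\to\cC_\xi(\mu)\,e^{i\mu\theta} \]
uniformly for $\theta\in[0,2\pi]$.
\end{proposition}

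\begin{proof}
We first show that a limit exists for each $\delta$. Let $g_n$ be the coefficient of $e^{i(\mu+n)\theta}$ in $e^{(\Lambda+\mu^2)s/a}\Phi^\mu_{\xi,\delta}$. By \eqref{fourier},
\[ ag_n'=-(n^2+2\mu n)g_n+O\big(e^{-s}(1+n^2)(|g_{n-1}|+|g_n|+|g_{n+1}|)\big), \]
locally uniformly in $\xi$. Fix $k\ge0$ and let $Y=\sum(1+n^2)^k|g_n|^2$. Since $\Re\mu=0$, we have $Y'\le Ce^{-s}Y$ for large $s$. So $Y$ is bounded and $g_0$ converges. The sum $Y_1$ over $n\ne0$ satisfies $aY_1'\le-Y_1+Ce^{-s}$ and tends to $0$. Hence
\[ e^{(\Lambda+\mu^2)s/a}\,\Phi^\mu_{\xi,\delta}\to\widehat C(\xi,\delta)\,e^{i\mu\theta} \]
with all $\theta$-derivatives, where $\widehat C$ is holomorphic in $\xi$.

The function $\widehat C$ has the following four properties.
\begin{enumerate}
\item[(a)] It is invariant under $(\xi,\delta)\mapsto(-\xi,-\delta)$, and under $(\xi,\delta)\mapsto(\delta,\xi)$ when both are small and imaginary. This is clear from \eqref{Phi}.
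\item[(b)] $\widehat C(\xi,\delta)\,e_\xi(\mu)=\widehat C(2a-\xi,\delta)\,e_{2a-\xi}(\mu)$. To see this, let $s\to\infty$ in Proposition~\ref{PropFE} and use $2We^{-s}\to1$.
\item[(c)] $\widehat C(-b,-2\mu)=1$. Here the exponential in \eqref{Phi} is $e^{i\mu\theta}\exp\{i\sqrt2\mu B_T+\mu^2T\}$, whose mean is $e^{i\mu\theta}$.
\item[(d)] $|\widehat C(\xi,\delta)|\le2^{(\Im\xi)^2/2a}\,\widehat C(\Re\xi,\delta)$. Indeed, \eqref{det} gives $|\Phi^\mu_{\xi,\delta}|\le(4e^{-s})^{(\Im\xi)^2/4a}\,\Phi^\mu_{\Re\xi,\delta}$.
\end{enumerate}
We compare it with
\[ \widetilde C(\xi,\delta)=\frac{\Gamma_2(1)\,\Gamma_2(3a)^2\,\Gamma_2(2a\pm\xi)\,\Gamma_2(2a\pm\delta)\,\Gamma_2(1+a\pm2\mu)}
{\Gamma_2(4a-1)\prod_{\varepsilon\in\{\pm1\}^3}\Gamma_2\big(\frac12[1+(3+\varepsilon_1\varepsilon_2\varepsilon_3)a+\varepsilon_1\xi+\varepsilon_2\delta]+\varepsilon_3\mu\big)}. \]
This function equals $\cC_\xi(\mu)$ at $\delta=0$, has no zeros or poles in $|\Re\xi|<X$, and satisfies (a). With $\mu_1=\mu+\delta/2$ and $\mu_2=\mu-\delta/2$, the eight arguments in the product are
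\[ \tfrac12+a-\tfrac\xi2\pm\mu_1,\quad \tfrac12+2a+\tfrac\xi2\pm\mu_1,\quad
\tfrac12+a+\tfrac\xi2\pm\mu_2,\quad \tfrac12+2a-\tfrac\xi2\pm\mu_2. \]
The substitution $\xi\mapsto2a-\xi$ permutes the last four, so \eqref{shift} gives
\[ \frac{\widetilde C(\xi,\delta)}{\widetilde C(2a-\xi,\delta)}
=\frac{\Gamma(2a-\xi)\,\Gamma(\frac{1+\xi}2\pm\mu_1)}{\Gamma(\xi)\,\Gamma(\frac{1+2a-\xi}2\pm\mu_1)}. \]
This is (b). At $(\xi,\delta)=(-b,-2\mu)$ the eight arguments are $1,1,3a,3a,2a\pm2\mu,1+a\pm2\mu$, which gives (c). Finally, for $|\Re\xi|\le a$ and large $|\xi|$, \eqref{stirling} gives
\begin{equation}\label{lower}
\log|\widetilde C(\xi,\delta)|=\frac{(\Im\xi)^2}{2a}\log2-\frac{\pi|\Im\xi|}{4a}+O(\log|\xi|).
\end{equation}

By (a) and (b), the ratio $H=\widehat C/\widetilde C$ satisfies $H(\xi,\delta)=H(\xi-2a,-\delta)$ near the line $\Re\xi=a$. So it extends to an entire function of $\xi$ with period $4a$. By (d) and \eqref{lower} it is $O(|\xi|^Ce^{\pi|\Im\xi|/4a})$ in a period strip. Every nonconstant Fourier mode grows at least like $e^{\pi|\Im\xi|/2a}$ in one direction, so $H$ does not depend on $\xi$. By (a) it does not depend on $\delta$ either, and by (c) it equals $1$.
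\end{proof}

\section{Proof of Theorem~\ref{ThmLaw}}\label{SecFormula}

From now on $\delta=0$. We turn \eqref{PDE} into a heat equation with a potential and expand its solutions in the functions $F_\nu$. Proposition~\ref{PropLimit} then identifies the coefficients.

\begin{lemma}\label{LemHeat}
If $\cL f=a\lambda f$, then $\psi=f/\Pi$, as a function of $y$ and $t=-\log q$, satisfies
\begin{equation}\label{heat}
a\psi_t=\psi_{yy}+V\psi,\qquad V=\sum_{\text{steps }(k,l)}V_l\,e^{-kt}e^{ily}.
\end{equation}
\end{lemma}

\begin{proof}
Write $D=q\partial_q$ at fixed $y$, use primes for $\partial_y$, and put $J_\pm=\vartheta_\pm'/\vartheta_\pm$. Let $\Delta=(mW/2)^{1/2}=(1-m\cos^2\frac\theta2)^{1/2}$, which is the Jacobi function $\operatorname{dn}((1-y/\pi)\eK)$. We use the following classical identities (see \cite[Chapters 21--22]{WW}):
\begin{gather*}
\Delta=(1-m)^{1/4}\vartheta_-/\vartheta_+,\qquad D\vartheta_\pm=-\vartheta_\pm'',\qquad q\partial_qy\big|_\theta=2J_-,\\
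Dm=m(1-m)h^2,\qquad 2D\log h=h^2(\eE/\eK-1+m),\\
4J_+'=h^2(\Delta^2-\eE/\eK),\qquad 4J_-'=h^2\big((1-m)\Delta^{-2}-\eE/\eK\big),\\
J_\pm'=\sum_{n\ge1}(\mp1)^n\frac{2nq^n}{1-q^{2n}}\cos ny.
\end{gather*}
We have $\partial_y=h\Delta\,\partial_\theta$, $v=2\partial_\theta\log\Delta$ and $h^2\Delta^2u\,\partial_s=-(D+2J_-\partial_y)$. Multiplying the equation by $h^2\Delta^2$ gives
\[ f''+2(g_-J_-+g_+J_+)f'+aDf=a\lambda h^2\Delta^2f,\qquad g_-=\tfrac12-a,\quad g_+=2a-\tfrac12. \]
Let $\Psi=\vartheta_-^{g_-}\vartheta_+^{g_+}f$. The heat equation for $\vartheta_\pm$ and the relation $g_-+g_+=a$ give
\[ \Psi''+aD\Psi=\big[(1-a)(g_-J_-'+g_+J_+')-g_-g_+(J_--J_+)^2+a\lambda h^2\Delta^2\big]\Psi. \]
Now $(J_--J_+)^2=h^2\Delta_\theta^2=\frac14h^2(2-m-2\eE/\eK)-J_-'-J_+'$. So the bracket equals
\[ (\tfrac14-a^2)J_-'+(\tfrac14-\xi^2)J_+'+h^2\big[a\lambda\,\eE/\eK-\tfrac14g_-g_+(2-m-2\eE/\eK)\big]. \]
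The first two terms add up to $-V$. Since $g_-g_+=ab(2-d)$, the last term is $aD\log\Pi_0$, where $\Pi_0$ is the product of the first two factors in \eqref{Pi}. As $\psi=\Psi/\Pi_0$, this proves \eqref{heat}.
\end{proof}

\begin{lemma}\label{LemSum}
For $\eta>0$, $0<q<1$ and either sign, the sum
\[ \sum_{p\ge0}\ \sum_{(k_1,l_1),\dots,(k_p,l_p)}\ \prod_{j=1}^p\frac{|V_{l_j}|\,q^{k_j}}{|L_j(L_j+2\mu)\pm aK_j|} \]
is bounded uniformly for $|\Im\mu|\ge\eta$, and locally uniformly in $\xi$, $a$ and $q$.
\end{lemma}

\begin{proof}
Fix $q_1\in(q,1)$ and let $M=\sum_{(k,l)}|V_l|q_1^k$. Let $\beta_K$ be the sum of the terms with $K_p=K$, evaluated at $q_1$. For $K\ge1$ let $d_K=\min_{L\in\Z}|L(L+2\mu)\pm aK|$, so that $d_K\ge\min\{a,2\eta\}$. Removing the last step shows that
\[ \beta_0=1,\qquad \beta_K\le(M/d_K)\max_{j<K}\beta_j. \]
Suppose that $K\le n$ and $|L(L+2\mu)\pm aK|<M$. Taking real parts, we see that $(L+\Re\mu)^2$ lies in a fixed interval of length $an+2M$. This allows $O(\sqrt n)$ values of $L$, uniformly in $\mu$, and each $L$ allows $O(1)$ values of $K$. So $d_K<M$ for only $O(\sqrt n)$ values of $K\le n$. Hence $\beta_n\le e^{C\sqrt n}$, and $\sum\beta_n(q/q_1)^n$ converges.
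\end{proof}

Let $|\Re\xi|<X$ and $0<|\Im\mu|<\eta$, with $\eta$ small. Since $y$ increases by $2\pi$ when $\theta$ does, $\psi=\Phi^\mu_{\xi,0}/\Pi$ is $\mu$-periodic in $y$. Let $\psi_\nu(t)$, $\nu\in\mu+\Z$, be its Fourier coefficients.

Fix $0<t_0<t$ and iterate Duhamel's formula for \eqref{heat}. This writes $\psi(y,t)$ as a sum over $\nu_0\in\mu+\Z$ and over sequences of steps. Put $K_0=L_0=0$, $t_{p+1}=t$, $\nu_j=\nu_0+L_j$ and $w_j=\nu_j^2-aK_j$. The general term is
\[ \psi_{\nu_0}(t_0)\,e^{i\nu_py-K_pt}\prod_{j=1}^p\frac{V_{l_j}}a
\int_{t_0<t_1<\dots<t_p<t}\exp\Big\{-\sum_{j=0}^p\frac{w_j}a(t_{j+1}-t_j)\Big\}\,dt_1\cdots dt_p. \]
The $w_j$ are distinct because $\mu\notin\R$. So the integral equals
\[ a^p\sum_{j=0}^p e^{-w_j(t-t_0)/a}\prod_{i\ne j}(w_i-w_j)^{-1}. \]
In the $j$th summand, cut the sequence after step $j$ and put $\nu=\nu_j$. The later steps give a term of $F_\nu$. The earlier steps, read backwards, give a term of
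\[ c(\nu)=(4e^{-t_0})^{-\nu^2/a}\sum_{p\ge0}\ \sum_{(k_1,l_1),\dots,(k_p,l_p)}\psi_{\nu-L_p}(t_0)\prod_{j=1}^p\frac{V_{l_j}e^{-k_jt_0}}{L_j(L_j-2\nu)+aK_j}. \]
Lemma~\ref{LemSum} and the convergence of $\sum_\nu|e^{-\nu^2(t-t_0)/a}|$ justify the rearrangement. We obtain
\begin{equation}\label{floquet}
\Phi^\mu_{\xi,0}=\Pi\sum_{\nu\in\mu+\Z}c(\nu)F_\nu.
\end{equation}

The function $\Phi^\mu_{\xi,0}$ is holomorphic in $\mu$ with period $1$. Hence $c(\nu)$ is holomorphic in each of the strips $0<\pm\Im\nu<\eta$. If $\mu$ is imaginary, the terms $\nu\ne\mu$ in \eqref{floquet} contribute $o(|\Pi|\,q^{\mu^2/a})$ as $s\to\infty$. In this limit $4q\sim e^{-s}$, $\Pi\sim e^{-\lambda s}$ and $y-\theta\to0$. So Proposition~\ref{PropLimit} gives $c(\mu)=\cC_\xi(\mu)$ for small imaginary $\mu$. By the identity theorem, $c=\cC_\xi$ on both strips.

Now $\Phi^\mu_{\xi,0}=\sum_ne^{2\pi in\mu}\,\E[R^\lambda;N=n]$. Integrating \eqref{floquet} against $e^{-2\pi in\mu}$ over one period gives \eqref{lawN} with the line $\R+i\eta/2$. Next integrate $\cot(\pi\mu)\Phi^\mu_{\xi,0}$ around the rectangle with vertices $\pm\frac12\pm i\eta/2$. The vertical sides cancel, and we get \eqref{law} with the lines $\R\pm i\eta/2$.

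It remains to move the lines and to continue in $\xi$. Let $w$ lie in a horizontal strip, with $x=\Re w$ large in absolute value. Apply \eqref{shift} $O(|x|)$ times, and use \eqref{stirling} together with Stirling's formula and the reflection formula for $\Gamma$. This gives
\[ \log|\Gamma_2(w)|\ge-\frac{x^2}{4a}\big(\log|x|-\tfrac32\big)-O(|x|\log|x|), \]
and the matching upper bound when $\Im w$ stays away from $0$. Inserting these bounds in \eqref{C} and using Lemma~\ref{LemSum}, we find for $\eta/2\le|\Im\mu|\le1$ and large $|\mu|$ that
\[ \Big|\frac{\cC_\xi(\mu)F_\mu}{\Gamma_2(2a\pm\xi)}\Big|\le|q|^{(\Re\mu)^2/a}\,e^{O(|\mu|\log|\mu|)}. \]
The bound is locally uniform in $\xi\in\mathbb C$ and in $a$. It also holds for complex $(y,q)$ near a real point, because every step has $|l|\le k$.

We may therefore move the lines to $\R\pm i$. After division by $\Gamma_2(2a\pm\xi)$, the right sides of \eqref{law} and \eqref{lawN} are even entire functions of $\xi$, jointly continuous in $(a,\xi)$ and real analytic in $(\theta,s)$. Both sides of each formula are holomorphic for $\Re\lambda>d-2$, so they agree there. The last assertion of the theorem follows from Proposition~\ref{PropLimit} with $\mu=0$, the bound $|\mathcal M(\lambda)|\le\mathcal M(\Re\lambda)$ and Vitali's theorem. \qed

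\section{Proof of Theorems~\ref{ThmSeries} and~\ref{ThmRate}}\label{SecRate}

Now take $\mu=\delta=0$, and write $\Phi_\xi$ for the meromorphic continuation of $\E[R^\lambda]$. It is even in $\xi$, so Proposition~\ref{PropFE} continues to
\begin{equation}\label{FE}
\Phi_\xi=I_{2a-\xi}\,(2W)^{\xi-a}\,I_\xi^{-1}\,\Phi_{\xi-2a}.
\end{equation}
Iterating, we see that $\Phi_\xi$ is meromorphic with values in the smooth periodic functions of $\theta$. By \eqref{mult}, $I_x$ has poles only at $x=0,-2,-4,\dots$, and
\begin{equation}\label{inverse}
I_x^{-1}=-2\pi x\tan(\pi x/2)\,I_{-x}.
\end{equation}

\begin{lemma}\label{LemPoles}
The poles of $\Phi_\xi$ in $\Re\xi\ge0$ are among the points $2aj+2n$ with $j\ge1$, $n\ge0$. The order of a pole is at most its number of such representations.
\end{lemma}

\begin{proof}
Let $a$ be irrational. By \eqref{law}, the poles are simple and lie among the points $2aj+l$ with $j\ge1$, $l\ge0$. Let $l$ be odd. Then $\Phi_\xi$ is regular at $\xi=l$. The operator in \eqref{FE} is regular at $\xi=2aj+l$ for $j\ge1$, because $\xi\notin\Z$ and $\xi-2a\notin2\Z$. By induction on $j$, there is no pole at $2aj+l$.

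For rational $a$, fix $\xi_0$ and multiply $\Phi_\xi$ by $\prod(\xi-2aj-2n)$, where the product is over the pairs $(j,n)$ representing $\xi_0$. On a small circle about $\xi_0$, the result is the uniform limit of the same expressions for nearby irrational $a$. These are holomorphic inside the circle, so the same is true of the limit.
\end{proof}

The other ingredient is a growth bound, which we prove in Section~\ref{SecLemmas}. Let $\|f\|$ be the supremum of $|f|$ over $\theta\in\R$ and $0<s\le1$. Let $\cZ=\{2aj+l:j,l\in\Z,\ j,l\ge0\}$.

\begin{proposition}\label{PropGrowth}
If $r\ge2$, $\Re\xi\ge0$, $|\xi|\le r$ and $\dist(\xi,\cZ)\ge r^{-2}$, then $\|\Phi_\xi\|\le e^{Cr^2}$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{ThmSeries}]
For $s\ge1$, the Markov property and analytic continuation give
\begin{equation}\label{markov}
\mathcal M(\lambda)=\E\big[e^{\lambda(s-aT_1)}\,\Phi_\xi(\Theta_{T_1},1)\big].
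\end{equation}
By \eqref{det}, it follows that $|\mathcal M(\lambda)|\le e^{Cr^2}$ for all $z$, under the hypotheses of Proposition~\ref{PropGrowth}.

Suppose that these hypotheses hold with $r=|\xi|$ large, and that $\Re\lambda\le0$. We claim that then
\begin{equation}\label{type}
|\mathcal M(\lambda)|\le e^{C_1|\Re\lambda|}.
\end{equation}
This is immediate if $|\Re\lambda|\ge|\Im\lambda|/4$. Otherwise consider the left half of the disk with center $i\Im\lambda$ and radius $|\Im\lambda|/2$. There $\mathcal M$ is holomorphic and bounded by $e^{C|\lambda|}$, and on the diameter $|\mathcal M|\le1$. The harmonic measure of the arc seen from $\lambda$ is $O(|\Re\lambda|/|\lambda|)$, so the two-constants theorem gives \eqref{type}.

For $d-2<c<0$, Mellin inversion gives
\[ \tfrac12\Pr\{R<\eps|z|\}+\tfrac12\Pr\{R\le\eps|z|\}
=-\frac1{2\pi i}\lim_{Y\to\infty}\int_{c-iY}^{c+iY}\mathcal M(\lambda)\,\eps^{-\lambda}\,\frac{d\lambda}\lambda. \]
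The set $\cZ$ has $O(k)$ points in $[k-1,k+2]$. So for large $k$ there is $r_k\in[k,k+1]$ with $\dist(r_k,\cZ)\ge r_k^{-2}$. Close the contour to the left along $|\xi|=r_k$, which is a circle in the $\lambda$-plane. If $\eps\le\eps_0:=e^{-C_1-1}$, the integrand on this arc is at most $e^{-|\Re\lambda|}/|\lambda|$. The integral over the arc therefore tends to $0$, uniformly in $z$ and $\eps$.

By Lemma~\ref{LemPoles} we obtain the stated series, with the stated degrees. Its sum is continuous in $\eps$, so there are no atoms to account for. Cauchy's formula on small circles shows that the coefficients are bounded and real analytic in $z$.

For the last assertion, take $X'>X$ close to $X$. Move the contour to the segment $[-X'-i,-X'+i]$, continued by rays in the directions $-1\pm i$. By Proposition~\ref{PropGrowth} and \eqref{type}, the remaining integral is $O(\eps^{X'})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmRate}]
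The first pole is at $\xi=2a$. The next possible one is at $\min\{4a,2a+2\}$, and it is at most simple unless $a=1$, when it is at most double. For $\kappa=4$, \eqref{four} shows that the next pole is instead at $\xi=3=2a+2$ and is at most simple. So Theorem~\ref{ThmSeries} gives
\begin{equation}\label{absolute}
\Pr\{R\le\eps|z|\}=\eps^{2-d}\,\big[Q(z)+O(\omega(\eps))\big],\qquad0<\eps\le1,
\end{equation}
uniformly in $z$. Here $Q=Q_{2-d}$ equals $c^*G(z)r_z^{2-d}$ by \eqref{GF}. Theorem~\ref{ThmSeries} also shows that the error term divided by $\omega(\eps)$ has a real analytic limit.

We next prove optimality. As $z\to0$, $\mathcal M(\lambda)\to\cC_\xi(0)$ locally uniformly away from the poles, by Theorem~\ref{ThmLaw} and Vitali's theorem. Hence the Laurent coefficients converge. By \eqref{C}, the order of the pole of $\cC_\xi(0)$ at $\xi>0$ is
\[ \sum(-1)^l,\qquad\text{summed over }j\ge1,\ l\ge0\text{ with }2aj+l=\xi. \]
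If $a>1$ or $a=\frac12$, this is $1$ at $\xi=2a+2$. If $a=1$, it is $2$ at $\xi=4$. If $a<1$ and $a\ne\frac12$, it is $1$ at $\xi=4a$. In every case the coefficient of $\omega$ is nonzero for $z$ near $0$.

It remains to turn \eqref{absolute} into a relative error. By \eqref{upto}, $Q\asymp W^{2a-1/2}$ for $s\le1$. Taking residues in \eqref{markov} then gives $Q\asymp1$ for $s\ge1$. So we only need to treat starting points near a corner.

Let $\pi_Z(t)=\Pr\{T\ge t\}$ for the process started at $Z$. Put $p=a-\frac14$, $g(Z)=\lim_{t\to\infty}e^{pt}\pi_Z(t)$ and $\varpi(t)=e^{-pt}\omega(e^{-at})$. Choose $M\ge p+1$ such that $\varpi(t-t')\le\varpi(t)e^{(M-1)t'}$ for $0\le t'\le t$. By \eqref{absolute}, for all starting points with $s\le1$ and all $t,t'\ge0$,
\begin{equation}\label{shifted}
\big|\pi_Z(t-t')-g(Z)e^{-p(t-t')}\big|\le C\varpi(t)\,e^{(M-1)t'}.
\end{equation}
(For $t'>t$ the left side is $O(e^{p(t'-t)})$.)

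Take $w$ and $\tau$ from Lemma~\ref{LemCorner} for this $M$. Start at $Z$ with $s\le1$ and $W\le w$, and let $t_0=a^{-1}\log2$. By \eqref{upto}, $\pi_Z(t_0)\asymp g(Z)$, and $\pi_{Z_\tau}(t_0)\ge c$ on $\{\tau<T\}$. The Markov property at $\tau$ and at $t_0$ gives, respectively,
\[ \Pr\{\tau<T\}\le Cg(Z),\qquad \Pr\{\tau\ge t\}\le Cg(Z)e^{-Mt}\quad(t\ge t_0). \]
Hence $\E[e^{(M-1)\tau};\tau<T]\le Cg(Z)$. For $t\ge t_0$, \eqref{shifted} now yields
\begin{align*}
\pi_Z(t)&=\Pr\{\tau=T\ge t\}+\E[\pi_{Z_\tau}(t-\tau);\tau<T]\\
&=e^{-pt}\,\E[e^{p\tau}g(Z_\tau);\tau<T]+O\big(g(Z)\varpi(t)\big).
\end{align*}
Letting $t\to\infty$ shows that the last expectation equals $g(Z)$. This is the required relative bound.
\end{proof}

\subsection{Some estimates near the corner}\label{SecLemmas}

We prove Proposition~\ref{PropGrowth} by iterating \eqref{FE}. The operator in \eqref{FE} loses derivatives, so we work with analytic functions on domains that shrink near the corner. For $0<s\le1$ and $\theta\in\mathbb C$ put
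\[ \rho=\rho(\theta)=s+\dist(\Re\theta,2\pi\Z),\qquad\Omega_\eta=\{\theta:|\Im\theta|<\eta\rho(\theta)\}. \]
For small $\eta$ we have $|W|\asymp\rho^2$ and $\Re W>0$ on $\Omega_\eta$.

\begin{lemma}\label{LemEuler}
Let $0<\eta\le1$ and $c>0$. Suppose that $r\ge2$, $0\le p\le r$, $|x|\le r$, $\dist(x,\Z)\ge r^{-2}$ and $|p+\Re x|\ge c$. If $f$ is periodic and holomorphic on $\Omega_\eta$ with $|f|\le\rho^p$, then $I_xf$ is holomorphic on $\Omega_{\eta/10}$, and there
\[ |I_xf|\le e^{Cr}\rho^{\min\{0,\,p+\Re x\}},\qquad C=C(\eta,c). \]
\end{lemma}

\begin{proof}
Let $\theta\in\Omega_{\eta/10}$. For $\Re x>0$, the continuation of $I_xf$ to $\theta$ is $\frac1{2\pi}\int(2\sin\frac{t-\theta}2)^{x-1}f(t)\,dt$, taken along the polygonal path with vertices
\[ \theta,\qquad\Re\theta+\eta\rho/8,\qquad\Re\theta+2\pi-\eta\rho/8,\qquad\theta+2\pi. \]
The middle segment gives an entire function of $x$, which is bounded by $e^{Cr}\int_{\eta\rho/8}^\pi t^{p+\Re x-1}dt$.

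Each end segment gives an integral $\int_0^{\zeta}w^{x-1}g(w)\,dw$ with $\Re\zeta>0$ and $\eta\rho/8\le|\zeta|\le\eta\rho/6$. Here $g(w)=\sum g_kw^k$ is holomorphic and bounded by $e^{Cr}\rho^p$ on $|w|<\eta\rho/3$. The integral equals $\sum g_k\zeta^{x+k}/(x+k)$. This series provides the continuation in $x$, and it is bounded by $e^{Cr}\rho^{p+\Re x}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{PropGrowth}]
By Lemma~\ref{LemMom}, $\|\Phi_\xi\|\le C$ for $|\Re\xi|\le2a-\sigma$. Let $D_j=\{-\sigma\le\Re\xi<2aj-\sigma\}\setminus\cZ$, and assume inductively that $\|\Phi_\xi\|$ is locally bounded on $D_j$. This holds for $j=1$. Let $\xi\in D_j$ with $|\xi|\le r$.

We first estimate $\Phi_\xi-1$ on the real line. Take $\tau$ from Lemma~\ref{LemCorner} with $M=r^2+b^2\ge|a\lambda|$. The identity
\[ \Phi_\xi=\E[e^{-a\lambda\tau}]+\E\big[e^{-a\lambda\tau}(\Phi_\xi(Z_\tau)-1);\tau<T\big] \]
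holds for small $\Re\xi$ by the Markov property. By local boundedness and analytic continuation, it holds on the connected set $D_j\cap\{|\xi|\le r\}$. Lemma~\ref{LemCorner} then gives
\begin{equation}\label{holder}
|\Phi_\xi-1|\le Cr\,(1+\|\Phi_\xi\|)\,\rho^{2\sigma},\qquad\theta\in\R,\ s\le1.
\end{equation}
(When $W>w$ this is trivial.)

Next we pass to complex $\theta$. Fix a real point $(\theta_0,s_0)$ with $s_0\le1$, and let $\rho_0$ be the value of $\rho$ there. Put $\theta=\theta_0+\rho_0x_1$ and $s=s_0e^t$. On the box $|x_1|,|x_2|<\frac12$, $-1<t\le0$, the function $f=e^{\sqrt{-a\lambda}\,\rho_0x_2}\Phi_\xi$ solves
\[ a\,(\rho_0^2u/s)\,f_t=f_{x_1x_1}+f_{x_2x_2}+b\rho_0v\,f_{x_1}. \]
This equation does not involve $\lambda$. Since $W\asymp\rho_0^2$ on the box, it is uniformly parabolic, and its coefficients extend boundedly and holomorphically to a fixed complex neighborhood in $x_1$. The classical interior estimate for such equations~\cite{Eid} gives $|\partial_{x_1}^kf(0)|\le C^{k+1}k!\sup|f|$. So $\Phi_\xi(\cdot,s_0)$ extends to the disk $|\theta-\theta_0|<c\rho_0$, where it is bounded by $e^{Cr}\|\Phi_\xi\|$. Apply the two-constants theorem in each half of this disk, using \eqref{holder} on the diameter. For a small fixed $\eta$ we get
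\begin{equation}\label{sector}
|\Phi_\xi-1|\le e^{Cr}(1+\|\Phi_\xi\|)\,\rho^\sigma\quad\text{on }\Omega_\eta.
\end{equation}

Now let $\xi\in D_{j+1}$ satisfy the hypotheses of the proposition, with $\Re\xi\ge2a-\sigma$. Then $\xi-2a\in D_j$ and $|\xi-2a|\le r$, and both $\xi$ and $\xi-2a$ are at distance at least $r^{-2}$ from $\Z$. Put $Y=1+\|\Phi_{\xi-2a}\|$. Apply Lemma~\ref{LemEuler} with $x=-\xi$ and $p=\sigma$ to $\Phi_{\xi-2a}-1$, using \eqref{sector}. The constant $I_{-\xi}1$ is at most $e^{Cr}$ in modulus, by the same lemma at $\theta=\pi$. With \eqref{inverse}, we obtain on $\Omega_{\eta/10}$
\[ |I_\xi^{-1}\Phi_{\xi-2a}|\le e^{Cr}Y\rho^{\sigma-\Re\xi},\qquad
|(2W)^{\xi-a}I_\xi^{-1}\Phi_{\xi-2a}|\le e^{Cr}Y\rho^{\sigma+\Re\xi-2a}. \]
Apply the lemma again, with $x=2a-\xi$ and $p=\sigma+\Re\xi-2a\ge0$. This time $p+\Re x=\sigma>0$, so \eqref{FE} gives
\[ \|\Phi_\xi\|\le e^{Cr}\,(1+\|\Phi_{\xi-2a}\|), \]
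with $C$ independent of $j$. This completes the induction. After $O(r)$ applications of the last inequality we reach the strip $|\Re\xi|\le2a-\sigma$, and the proposition follows.
\end{proof}

\end{document}
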